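\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}

\title[Sharp interior Hessian estimates for Hessian quotient equations]
{Sharp interior Hessian estimates for $k$-convex solutions of Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the estimate $|D^2u(0)|\le C\exp(C\osc_{B_1}u)$ for $k$-convex solutions of
$\frac{\s_k(D^2u)}{\s_\ell(D^2u)}=1$, where $2\le k\le n$ and $k-\ell\in\{1,2\}$.
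The linear exponent is optimal for every such $n,k,\ell$.
The proof couples a three-point inequality with integral estimates on the gradient graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the optimal form of the interior Hessian estimate for
\begin{equation}\label{eq}
F(D^2u):=\frac{\s_k(D^2u)}{\s_\ell(D^2u)}=1,
\qquad 2\le k\le n,\quad k-\ell\in\{1,2\}.
\end{equation}
Here $\s_j$ is the $j$-th elementary symmetric function of the eigenvalues, and $\s_0=1$.
We work with $k$-convex solutions, whose Hessians have eigenvalues in the G\aa rding cone
\[
\Ga_k:=\{\la\in\R^n:\s_1(\la)>0,\dots,\s_k(\la)>0\}.
\]

\begin{theorem}\label{thm.main}
Let $2\le k\le n$ and $k-\ell\in\{1,2\}$.
There is $C=C(n,k)$ such that every $k$-convex solution $u\in C^4(B_R)$ of \eqref{eq}
in $B_R\subset\R^n$ satisfies
\[
|D^2u(0)|\le C\exp\Big(\frac{C\|Du\|_{L^\infty(B_R)}}{R}\Big)
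\quad\text{and}\quad
|D^2u(0)|\le C\exp\Big(\frac{C\osc_{B_R}u}{R^2}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm.sharp}
For the same $n,k,\ell$ there is $c=c(n,k)>0$ such that, for every large $K$,
equation \eqref{eq} has a smooth $k$-convex solution in $B_1$ with
$\|u\|_{C^1(B_1)}\le K$ and $|D^2u(0)|\ge e^{cK}$.
\end{theorem}

\begin{remark}
No semiconvexity is assumed, and $k$ is not restricted in terms of $n$.
For $k-\ell\ge3$ there is no interior estimate; see \cite{Lu25} and \cite[Remark 1.2]{QY26}.
We do not treat variable right-hand sides.
\end{remark}

We review the earlier work, writing $K$ for a bound on $|Du|$ in $B_1$.

For $\s_2(D^2u)=1$, the interior estimate is due to Heinz \cite{H59} for $n=2$,
to Warren--Yuan \cite{WY09a} for $n=3$, with the bound $\exp(CK^3)$,
to Shankar--Yuan \cite{SY25} for $n=4$, and to Li--Wu \cite{LW26b} for all $n$.
In the plane, Warren--Yuan \cite{WY09b} obtained the sharp bound $\exp(CK)$.
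It is the analogue of the gradient estimate of Bombieri--De Giorgi--Miranda \cite{BDM69}
for minimal graphs.

For the quotients, Lu \cite{Lu25} treated $k=n$.
Convex solutions for general $k$ were studied in \cite{LT26,T26,LW26a},
and semiconvex solutions by Dong--Zhang \cite{DZ26}.
Under $k$-convexity alone, Wu \cite{W26} proved the estimate for $1\le\ell<k<n$ and $2k>n$,
with a constant obtained by compactness.
Qiu--Yan \cite{QY26} covered all $k$, and Li--Wu \cite{LW26c} gave another proof.
Lu--Yan \cite{LY26} then adapted the three-point maximum principle of
Hung--Liu--Trudinger \cite{HLT26}. They allow log-Lipschitz right-hand sides,
and for \eqref{eq} their formula (5.4) gives the explicit bound $\exp(CK^2)$.

\medskip

Our proof draws on the three-point method of \cite{HLT26,LY26}
and on the integral method of \cite{BDM69,WY09a}.
The main step shows that an oscillation $J$ of $Du$ at a small scale $\rho$
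drops to $J/2$ at the scale $e^{-CJ}\rho$.
In a maximum principle the localization term has size $J$, and this produces $J^2$ in the exponent.
We localize instead by integrating against $d\mu=\s_{k-1}(D^2u)\,dx$,
with cutoffs in both $x$ and $Du$.
The reason is that $\mu(B_1\cap\{|Du-q|\le1\})$ has a bound independent of $u$ and $q$
(Lemma \ref{lem.volume}). Two difficulties arise.

The first is that the three-point function must satisfy a Jacobi-type inequality
away from its maximum points. We prove one where $u$ is not too concave (Lemma \ref{lem.three}).
A higher integrability estimate for the $k$-th eigenvalue $\La$ (Lemma \ref{lem.tail})
shows that the remaining set is negligible.

The second is that a cutoff in $Du$ costs $\int\La^2d\mu$,
which the three-point inequality does not control.
We read this integral as a flux along a tube in gradient space.
The flux can leave the tube only where the three-point functions vary,
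so it is bounded by their energy (Lemma \ref{lem.two}).
An iteration then removes all dependence on $J$.

\section{Preliminaries}

This section fixes notation and proves two algebraic lemmas.
Positive constants $c,C$ depend only on $n,k$ unless stated otherwise,
and $f\asymp g$ means $cg\le f\le Cg$.
We write $\la|i$ for $\la$ with its $i$-th entry removed, and use $\Ga_k$ also for matrices.

If $\ell=k-2$, then $u+x_{n+1}^2/2$ is a $k$-convex solution of $\s_k/\s_{k-1}=1$
in $n+1$ variables, as used in \cite{QY26}.
Hence, until the proof of Theorem \ref{thm.sharp}, we take
\[
F=\s_k/\s_{k-1}.
\]
Solutions are always $k$-convex, and they are smooth by Schauder theory.
The operator $F$ is elliptic, concave and homogeneous of degree one in $\Ga_k$,
and it tends to zero at $\partial\Ga_k$; see \cite{CNS85}. In particular,
\begin{equation}\label{concave}
F^{ij}(A)B_{ij}\ge F(B)\quad\text{for }A,B\in\Ga_k,\quad\text{with equality if }B=A.
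\end{equation}
When $F(D^2u)$ is a positive constant in $B_\rho(x)$,
Chen's gradient estimate \cite[Theorem 1.1]{C15} states that
\begin{equation}\label{chen}
|Du(x)|\le C\rho^{-1}\osc_{B_\rho(x)}u .
\end{equation}
For such $u$ we set $F^{ij}=F^{ij}(D^2u)$ and
\[
L:=F^{ij}\partial_{ij},\quad
\langle p,q\rangle_F:=F^{ij}p_iq_j,\quad
|p|_F^2:=\langle p,p\rangle_F,\quad
d\mu:=\s_{k-1}(D^2u)\,dx.
\]
Then $Lu_e=0$, $Lu_{ee}\ge0$ and $L[u(\cdot+e)-u]\ge0$ for every vector $e$.
The tensor $\s_{k-1}F^{ij}=\s_k^{ij}-F\s_{k-1}^{ij}$ is divergence free. Therefore
\begin{equation}\label{ibp}
\int\phi\,L\vp\,d\mu\le-\int\langle D\phi,D\vp\rangle_F\,d\mu
\end{equation}
for semiconvex $\vp$ and compactly supported Lipschitz $\phi\ge0$.
Here $L\vp$ is taken pointwise almost everywhere, and equality holds for smooth $\vp$.

\begin{lemma}\label{lem.algebra}
Let $\la\in\Ga_k$ with $\la_1\ge\dots\ge\la_n$.
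Put $\La:=\la_k$ and $\kappa:=F^2-\s_{k+1}/\s_{k-1}$. Then
\begin{gather}
\La\asymp F+\max\{-\la_n,0\},\qquad \s_{k-1}\asymp\la_1\cdots\la_{k-1},\label{alg1}\\
F_i\asymp\frac{\La^2}{\La^2+\la_i^2},\qquad
\kappa\asymp\La^2,\qquad
|F_i\la_i^2-\kappa|\le C\La^2\sqrt{F_i}.\label{alg2}
\end{gather}
\end{lemma}

\begin{proof}
Removing an entry maps $\Ga_j$ into $\Ga_{j-1}$.
Thus $\la_k+\dots+\la_n>0$, so $\La>0$ and $|\la_i|\le C\La$ for $i\ge k$.
For the same reason $\s_{k-1}\ge\la_1\s_{k-2}(\la|1)\ge\dots\ge\la_1\cdots\la_{k-1}$.
Estimating each monomial gives $\s_{k-1}\le C\la_1\cdots\la_{k-1}$ and
\[
\La-C\max\{-\la_n,0\}\le\frac{\s_k}{\la_1\cdots\la_{k-1}}\le C\La .
\]
This proves \eqref{alg1}. With $\pi_i:=\La/\max\{\la_i,\La\}$, we likewise get
\begin{equation}\label{monomial}
|\s_{k-1+j}(\la|i)|\le C\pi_i\La^j\s_{k-1}\quad\text{for }j=-1,0,1,2.
\end{equation}
By Newton's inequality, as in \cite[Lemma 2.2]{W26},
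\[
\s_{k-1}^2F_i=\s_{k-1}(\la|i)^2-\s_{k-2}(\la|i)\s_k(\la|i)\ge c\,\s_{k-1}(\la|i)^2 .
\]
So $F_i\le C\pi_i^2$. For $i\ge k$, the inequality $\s_{k-1}(\la|i)\ge c\s_{k-1}$
of Lin--Trudinger \cite{LT94} gives $F_i\ge c$. Hence $\sum_iF_i\la_i^2\asymp\La^2$.
The identities $\sum_i\s_{j-1}(\la|i)\la_i^2=\s_1\s_j-(j+1)\s_{j+1}$ show that
this sum equals $(k+1)\kappa-F^2$. Thus $\kappa\asymp\La^2$.

Let $g_j:=\s_j-F(\la)\s_{j-1}$. We have $g_k(\la)=0$, $g_{k+1}(\la)=-\kappa\s_{k-1}$,
$g_{k-1}(\la|i)=\s_{k-1}F_i$, and $g_j(\la)=g_j(\la|i)+\la_ig_{j-1}(\la|i)$. Therefore
\[
\s_{k-1}F_i\la_i^2=-\la_ig_k(\la|i)=\kappa\s_{k-1}+g_{k+1}(\la|i).
\]
By \eqref{monomial}, $|F_i\la_i^2-\kappa|\le C\pi_i\La^2$.
It follows that $F_i\ge c\pi_i^2$ if $\la_i\ge C_0\La$ with $C_0$ large.
If $i<k$ and $\la_i<C_0\La$, raise $\la_i$ to $C_0\La$.
This leaves $\La$ unchanged and, by concavity, does not increase $F_i$.
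So $F_i\ge c\pi_i^2$ in all cases, and \eqref{alg2} follows.
\end{proof}

From now on $\La$ and $\kappa$ are evaluated at $A=D^2u(x)$.
Lemma \ref{lem.algebra} gives $L|Du|^2\asymp\La^2$, and $\La\ge c$ when $F(A)=1$.
For all vectors $w,z$ it also gives
\begin{equation}\label{vectors}
\begin{gathered}
|z|_F\le C|z|,\qquad |Az|_F\le C\La|z|,\qquad |\langle Aw,z\rangle_F|\le C\La|w|_F|z|,\\
|\langle Aw,Az\rangle_F-\kappa\,w\cdot z|\le C\La^2|w|_F|z|.
\end{gathered}
\end{equation}

The next lemma is a quantitative form of \eqref{concave}.

\begin{lemma}\label{lem.gap}
Let $A,B\in\Ga_k$ with $F(A)=1\le F(B)$. Evaluate $F^{ij}$ at $A$ and put $G:=F^{ij}B_{ij}-1\ge0$.
Suppose that $\beta\ge1$, $|\zeta|\le2$, $|w|=1$ and
\[
B\ge-\beta I,\qquad \zeta\cdot B\zeta\le2\beta,\qquad w\cdot\zeta\ge\ve>0 .
\]
Then $1+|B\zeta|_F^2\le C(n,k,\ve)\,(\beta G+\beta^2|w|_F^2)$.
\end{lemma}

\begin{proof}
Let $\La_B:=\la_k(B)$ and $m:=\min\{\La_B,\beta\}\ge c$. It suffices to prove
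\begin{equation}\label{gap2}
\beta G+\beta^2|w|_F^2\ge c\ve^4m^2
\quad\text{and}\quad
|B\zeta|_F^2\le C(\beta G+m^2).
\end{equation}
Put $B':=B+\beta w\otimes w$, $\La':=\la_k(B')\ge\La_B$, and $S:=B'+C\La'I\ge\La'I$.
By \eqref{concave}, concavity and \eqref{alg2},
\[
G+\beta|w|_F^2\ge F(B')-F(B)\ge\beta F^{ij}(B')w_iw_j\ge c\beta\La'^2|S^{-1}w|^2 .
\]
Moreover $|S^{-1}w|\ge w\cdot S^{-1}w\ge(w\cdot\zeta)^2/(\zeta\cdot S\zeta)\ge c\ve^2/(\beta+\La')$.
This gives the first inequality in \eqref{gap2}.

For the second, we use $|E^{1/2}z|_F^2\le F^{ij}E_{ij}|z|^2$ for $E\ge0$. Let $C_0$ be large.

\textit{Case 1. $\La_B\ge\beta/C_0$.} Taking $E=B+\beta I$ and $z=E^{1/2}\zeta$,
we get $|E\zeta|_F^2\le6\beta(G+C\beta)$, which suffices.

\textit{Case 2. $\La_B<\beta/C_0$.} Let $B_+$ be the positive part of $B$, and set
\[
E:=B_+^2(2B_++\beta I)^{-1},\qquad
B_\tau:=B-\tau E+\tau C_0\beta^{-1}\La_B^2I,\quad 0\le\tau\le1 .
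\]
Then $\la_k(B_\tau)\le2\La_B$. A positive eigenvalue $\la_i$ of $B$ corresponds to
an eigenvalue of $B_\tau$ that is at least $\la_i/2$, and to one of $E$ that is at most $\la_i^2/\beta$.
While $B_\tau\in\Ga_k$, \eqref{alg2} therefore gives
$\frac{d}{d\tau}F(B_\tau)\ge(cC_0-C)\La_B^2/\beta\ge0$.
So the path stays in $\Ga_k$ and $F(B_1)\ge1$.
Now \eqref{concave} yields $F^{ij}E_{ij}\le G+C\La_B^2/\beta$.
With $z=(2B_++\beta I)^{1/2}\zeta$ we have $|z|^2\le C\beta$, so $|B_+\zeta|_F^2\le C(\beta G+\La_B^2)$.
Finally, $|B-B_+|\le C\La_B$ by \eqref{alg1}.
\end{proof}

\section{The integral estimates}

In this section we prove three estimates for $\mu$.
The first requires no bound on $u$. Its proof applies the gluing argument
from the theory of Hessian measures \cite{TW97} to the curvature of the graph.

\begin{lemma}[Volume bound]\label{lem.volume}
If $u$ is smooth and $k$-convex in $B_{2\rho}$, then for all $q\in\R^n$ and $R>0$,
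\[
\mu\big(B_\rho\cap\{|Du-q|\le R\}\big)\le C\rho^{n-k+1}R^{k-1}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $\rho=R=1$ and $q=0$.
Let $v$ be a regularized maximum of $u$ and $M(|x|^2-2)$.
It is $k$-convex, and for large $M$ it equals $u$ in $B_1$ and the paraboloid near $\partial B_{3/2}$.
Put $\Psi:=Dv/\sqrt{1+|Dv|^2}$, and let $\s_{k-1}(D\Psi)$ be the sum of
the principal minors of order $k-1$. In an eigenbasis of $D^2v$,
\[
\s_{k-1}(D\Psi)
=\frac{\s_{k-1}(\la)+\sum_i\s_{k-1}(\la|i)v_i^2}{(1+|Dv|^2)^{(k+1)/2}}
\ge\frac{\s_{k-1}(D^2v)}{(1+|Dv|^2)^{(k+1)/2}} .
\]
The integral of $\s_{k-1}(D\Psi)$ over $B_{3/2}$ depends only on the boundary values of $\Psi$.
These agree with those of a map $x\mapsto ax$ with $0<a<1$. So the integral is at most $C$.
\end{proof}

The second is an Alexandrov--Bakelman--Pucci estimate on the gradient graph $X(x):=(x,Du(x))$.
As in \cite{BNV94}, it implies a lower bound for the first eigenvalue.

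\begin{lemma}\label{lem.abp}
Let $\Om$ be a bounded open set, and let $F(D^2u)$ be a positive constant near $\overline\Om$.
Suppose that $X(\Om)$ lies in a ball of radius $R$ in $\R^{2n}$.

{\rm(i)} Let $\vp$ be semiconvex on $\overline\Om$ with $\max\vp\ge\max_{\partial\Om}\vp+1$.
Let $\mathcal C$ be the set of maximum points in $\overline\Om$ of the functions
$\vp-z\cdot X$, $|z|\le1/(4R)$. Then $\vp\ge\max\vp-1/2$ on $\mathcal C$.
If $\La\ge c_1>0$ and $L\vp\ge-H$ almost everywhere on $\mathcal C$, with $H>0$, then
$\mu(\mathcal C)\ge c(n,k,c_1)(RH)^{-n}$.

{\rm(ii)} If $F(D^2u)=1$, then every Lipschitz function $\phi$ vanishing outside $\Om$ satisfies
\[
\int\phi^2d\mu\le CR\,\mu(\Om)^{1/n}\int|D\phi|_F^2\,d\mu .
\]
\end{lemma}

\begin{proof}
The first assertion of (i) is immediate, and it shows that $\mathcal C\subset\Om$.
Put $r:=1/(8R)$ and fix $z''\in B_r$.
The gradient of $\vp-z''\cdot Du$ covers $B_r$ on the corresponding part of $\mathcal C$.
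There its Hessian is nonpositive and $L(\vp-z''\cdot Du)=L\vp\ge-H$.
The area formula and the arithmetic-geometric mean inequality give
\[
r^n\le CH^n\int_{\mathcal C\cap\{|D\vp-D^2u\,z''|\le r\}}\frac{dx}{\prod_iF_i}.
\]
For fixed $x$, the $z''\in B_r$ with $|D\vp-D^2u\,z''|\le r$ form a set of measure
at most $Cr^n/\prod_i(1+|\la_i|)$. Integrating in $z''$ and using Lemma \ref{lem.algebra}, we obtain
\[
r^n\le CH^n\int_{\mathcal C}\frac{dx}{\prod_iF_i(1+|\la_i|)}
\le CH^n\int_{\mathcal C}\prod_{i<k}\frac{\la_i}{\La^2}\,dx\le CH^n\mu(\mathcal C).
\]
For (ii), apply (i) to a first Dirichlet eigenfunction of $L$, with maximum $1$,
on a smooth open subset of $\Om$. Its eigenvalue is at least $c/(R\mu(\Om)^{1/n})$.
Since $L$ is symmetric with respect to $\mu$, the claim follows by exhaustion.
\end{proof}

The third estimate concerns the points where $u$ cannot be touched from below by a paraboloid.
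Let $u$ solve \eqref{eq} in $B_4$ with $|Du|\le K$, $K\ge1$.
For $t>4K$ and $x\in\overline{B_3}$, define
\[
\Theta_t(x):=\sup_{y\in B_4}\Big[u(x)+Du(x)\cdot(y-x)-u(y)-\frac t2|x-y|^2\Big].
\]
The supremum is attained with $|y-x|\le4K/t$. The function $\Theta_t$ is semiconvex,
and $0\le\Theta_t\le2K^2/t$.
Where $\Theta_t=0$ we have $D^2u\ge-tI$, and hence $\La\le Ct$.

\begin{lemma}[Higher integrability]\label{lem.tail}
There is $\gamma=\gamma(n,k)\in(0,1)$ such that, for $t\ge CK$,
\[
\int_{B_2\cap\{\La>t\}}\La^2d\mu+\int_{B_2\cap\{\Theta_t>0\}}(t^2+\La^2)\,d\mu
\le CK^{k+1}(K/t)^\gamma .
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} Suppose that a $C^2$ function $\psi$ touches $\Theta_t$ from above at $x$.
Let $y$ attain the supremum, and put $A:=D^2u(x)$. We claim that
\begin{equation}\label{corrector}
D\psi=(A+tI)(y-x),\qquad L\psi\ge c\La^2/t-Ct .
\end{equation}
The first formula is clear. Maximality in $y$ gives $B:=D^2u(y)\ge-tI$, so $\la_k(B)\le Ct$.
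Hence $B+tI\le C_0t$ on an invariant subspace of dimension $n-k+1$.
Let $\Pi$ be the orthogonal projection onto it.
Move $x$ along the eigenvector $e_i$ of $A$, and $y$ along $(\la_i+t)\Pi e_i/(C_0t)$.
The second variation gives
\[
\psi_{ii}\ge Du_{ii}\cdot(y-x)-(\la_i+t)+\frac{(\la_i+t)^2|\Pi e_i|^2}{C_0t}.
\]
Multiply by $F_i$ and sum. The third derivatives cancel.
For $i\le k$ we have $F_i(\la_i+t)^2\ge c\La^2$, and $\sum_{i\le k}|\Pi e_i|^2\ge1$.
This proves \eqref{corrector}. It also holds with $\psi=\Theta_t$ wherever $\Theta_t$ is twice differentiable.

\textit{Step 2.} Let $\mathcal B_\rho(x_0)$ be the set of $x$ with
$|x-x_0|^2+t^{-2}|Du(x)-Du(x_0)|^2\le\rho^2$.
We claim that if $x_0\in B_{11/4}$ and $\Theta_t(x_0)>0$, then
\begin{equation}\label{local}
\mu\big(\mathcal B_\rho(x_0)\cap\{c_1t<\La\le C_1t\}\big)\ge c\rho^nt^{k-1}
\quad\text{for some }0<\rho\le CK/t.
\end{equation}
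Replace $u$ by $u/t$. The opening becomes $1$ and $F(D^2u)\le1$, so Step 1 still applies
to $\Theta_1$ and $\Theta_2$. Let $\theta=\theta(n,k)>0$ be small, and set
\[
f_y(x):=\frac{u(x)+Du(x)\cdot(y-x)-u(y)}{|x-y|}-|x-y|,\quad
f:=\sup_{y\ne x}f_y,\quad g:=\max\{\sqrt{\Theta_1},\theta f\}.
\]
The function $g$ is continuous and $g\le2K/t$.
Let $x_1$ maximize $g-\theta^2|X-X(x_0)|$ over $\overline{B_3}$, and put $\varrho:=g(x_1)>0$.
Then $|X(x_1)-X(x_0)|\le\theta^{-2}\varrho$, and $g\le2\varrho$ where $|X-X(x_1)|\le\theta^{-2}\varrho$.
This region lies inside $B_3$ because $t\ge CK$. We take $\rho:=2\theta^{-2}\varrho$.
After translating, subtracting a linear function and rescaling quadratically, we have
\[
X(0)=0,\qquad g(0)=1,\qquad g\le2\ \text{ on }\overline\Om,\quad \Om:=\{|X|<\theta^{-2}\}.
\]

\textit{Case 1. $\theta f(0)=1$.} We show that this case does not occur.
Since $\Theta_2\le\Theta_1\le4$, the function $\theta f+\theta^{3/2}\Theta_2-3\theta^4|X|^2$
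has an interior maximum point $x\in\Om$, and $\theta f(x)\ge1/2$.
Let $y$ attain $f(x)$ and let $y'$ attain $\Theta_2(x)$. Write $y-x=re$ with $|e|=1$.
From $\Theta_1(x)\le4$ we get $r\le8\theta$ and $|y'-x|\le3$.
The point $x$ remains a maximum point if $f$ is replaced by $f_y$,
and $Df_y=Ae+(f/r+2)e$. The first derivative condition thus reads
\[
A(e+z)=-(f/r+2)e+z',\qquad |z|+|z'|\le C\theta^{1/2}.
\]
So $\la_n\le-f/(2r)$, and $\La\ge cf/r\ge c\theta^{-2}$. By direct differentiation and \eqref{vectors},
\[
Lf_y\ge-C(\La/r+f/r^2)\ge-C\La^2/f\ge-C\theta\La^2 .
\]
The second derivative condition and \eqref{corrector} now give
$0\ge\theta^{3/2}(c\La^2-C)-C\theta^2\La^2$. This is false for small $\theta$.

\textit{Case 2. $\Theta_1(0)=1$.} Apply Lemma \ref{lem.abp}(i) to $\vp:=\Theta_1-5\theta^4|X|^2$
with $R=\theta^{-2}$. Let $x\in\mathcal C$, let $y$ attain $\Theta_1(x)$, and put $r:=|y-x|$.
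Then $1/2\le\Theta_1(x)\le2r/\theta+r^2/2$, so $r\ge\theta/5$.
The first derivative condition is
\[
(A+I)(y-x-z)=z',\qquad |z|+|z'|\le C\theta^2 .
\]
Hence $A$ has an eigenvalue within $C\theta$ of $-1$, and $\La>c_1$.
The second derivative condition gives $c\La^2-C\le C\theta^4(1+\La^2)$, so $\La\le C_1$.
Consequently $L\vp\ge-C$ almost everywhere on $\mathcal C$, and $\mu(\mathcal C)\ge c$.
Scaling back gives \eqref{local}.

\textit{Step 3.} Lemma \ref{lem.volume} gives $\mu(\mathcal B_{5\rho}(x_0))\le C\rho^nt^{k-1}$.
By \eqref{local} and Vitali's lemma in $\R^{2n}$, for $r\le11/4$,
\[
\mu(B_r\cap\{\Theta_t>0\})\le C\mu\big(B_{r+CK/t}\cap\{c_1t<\La\le C_1t\}\big).
\]
Let $2\le r\le5/2$, and let $\eta$ be a smooth cutoff between $B_r$ and $B_{r+K/t}$.
Then $\int\eta L\Theta_t\,d\mu\le\int\Theta_tL\eta\,d\mu$ and $|\Theta_tL\eta|\le Ct$.
Also $L\Theta_t\ge0$ almost everywhere on $\{\Theta_t=0\}$. Using \eqref{corrector}, we obtain
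\begin{equation}\label{goodlambda}
\int_{B_r\cap\{\Theta_t>0\}}(t^2+\La^2)\,d\mu
\le C_2\int_{B_{r+CK/t}\cap\{c_1t<\La\le C_1t\}}\La^2d\mu .
\end{equation}
We conclude by hole filling, as in Gehring's lemma \cite{G73}.
Enlarge $C_1$ so that $\{\La>C_1t\}\subset\{\Theta_t>0\}$, and put
$I(r,t):=\int_{B_r\cap\{\La>t\}}\La^2d\mu$. Then \eqref{goodlambda} implies
\[
I(r,C_1t)\le\frac{C_2}{1+C_2}\,I(r+CK/t,c_1t).
\]
Integrating $L|Du|^2\ge c\La^2$ against a cutoff and using Lemma \ref{lem.volume}, we have
\begin{equation}\label{energy}
\int_{B_3}\La^2d\mu\le CK^{k+1}.
\end{equation}
Iterate along a geometric sequence of values of $t$, starting from a large multiple of $K$.
The total loss of radius is below $1/4$, so $I(9/4,t)\le CK^{k+1}(K/t)^\gamma$.
One more use of \eqref{goodlambda} finishes the proof.
\end{proof}

\section{The three-point inequality and the flux inequality}\label{sec.wedge}

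This section shows that an oscillation of $Du$ of order $J$ cannot persist
over much more than $J$ dyadic scales.
Fix $\ve\in(0,1/100)$. Let $b\in(0,1)$ be small in terms of $n,k,\ve$,
and let $J$ be large in terms of $n,k,\ve,b$.
Constants may now depend on $\ve$, but not on $b$ or $J$.
We assume that $u$ solves \eqref{eq} in $B_4$, that $|\xi|=1$, and that
\begin{equation}\label{wedge}
\begin{gathered}
|Du|\le K:=J^{10},\qquad e^{5J/b}\le s_1/s_0\le e^{6J/b},\qquad 0<s_1\le e^{-J/b^2},\\
|Du(x)-Du(y)|\le J\quad\text{whenever }|x-y|\le8s_1,\\
u(s_0\xi)+u(-s_0\xi)-2u(0)\ge100\ve Js_0 .
\end{gathered}
\end{equation}
Lemma \ref{lem.key} will show that these assumptions are contradictory.

Let $v$ be the mollification of $u$ by a radial kernel of radius $r:=s_0/(2K)$.
By subharmonicity of $u$ and concavity of $F$,
\[
u\le v\le u+s_0/2,\qquad D^2v\in\Ga_k,\qquad F(D^2v)\ge1 .
\]
Call $x\in B_1$ \emph{good} if $\Theta_{1/s_1}(x)=0$ and $D^2v\ge-\frac{b}{2s_1}I$ in $B_{4s_1}(x)$.
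At good points $\La\le C/s_1$. Let $\mathcal N$ be the set of all other points of $B_1$.

\begin{lemma}\label{lem.bad}
We have $\int_{\mathcal N}(\La^2+J^4s_0^{-2})\,d\mu\le e^{-J}$.
\end{lemma}

\begin{proof}
If the condition on $D^2v$ fails at $y\in B_{4s_1}(x)$, then the mean of $\La$ over $B_r(y)$
exceeds $2t$, where $t:=cb/s_1$. Since $\s_{k-1}\ge\La^{k-1}$, this gives
$\int_{B_{5s_1}(x)\cap\{\La>t\}}\La^2d\mu\ge cr^nt^{k+1}$. By Lemma \ref{lem.volume},
\[
s_1^{-2}\mu(B_{25s_1}(x))\le CK^{k-1}s_1^{n-k-1}
\le e^{CJ/b}\int_{B_{5s_1}(x)\cap\{\La>t\}}\La^2d\mu .
\]
Vitali's lemma and Lemma \ref{lem.tail} now give
$\int_{\mathcal N}(\La^2+s_1^{-2})\,d\mu\le e^{CJ/b}s_1^\gamma$.
The integral in the statement is therefore at most $e^{CJ/b-\gamma J/b^2}\le e^{-J}$.
\end{proof}

For $x\in B_2$ and $\zeta,\zeta'\in\overline{B_\ve(\xi)}$, we define the three-point functions
\begin{gather*}
H_{\zeta,\zeta'}(x,s,t):=\frac{v(x+s\zeta)-u(x)-s_0}{s}+\frac{v(x-t\zeta')-u(x)-s_0}{t}
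-b\log\frac{s+t}{s_0},\\
Q_{\zeta,\zeta'}(x):=\max_{0<s,t\le s_1}H_{\zeta,\zeta'}(x,s,t).
\end{gather*}
They are variants of the test function of \cite{HLT26}, with the middle point left free.
Write $d:=s+t$. Comparison with $s=t=s_0$ shows that a maximizer satisfies
$\frac{s_0}{2s}+\frac{s_0}{2t}+b\log\frac d{s_0}\le\frac92J$. Hence
\begin{equation}\label{scales}
s,t\ge s_0/(18J),\qquad d\le s_1/J .
\end{equation}
In particular, $Q_{\zeta,\zeta'}$ is semiconvex and $|DQ_{\zeta,\zeta'}|\le CJ^2/s_0$.
By \eqref{concave}, $LQ_{\zeta,\zeta'}\ge0$ almost everywhere.

Fix a probability density $\varsigma$ that is the square of a function in $C_c^\infty(B_\ve(\xi))$.
Set
\[
Q:=Q_{\xi,\xi},\qquad Q':=Q_{(1+\ve)\xi,\xi},\qquad T:=\frac{Q'-Q}{\ve},\qquad
W:=-\int Q_{\zeta,\zeta}\,D\varsigma(\zeta)\,d\zeta .
\]
Heuristically, $W$ is the jump of $Du$ across a thin layer, and $T$ is the value of $u_\xi$
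on its far side. From \eqref{wedge},
\begin{equation}\label{Qbounds}
Q(0)\ge100\ve J-3,\qquad |Q|\le3J,\qquad
|Q_{\zeta,\zeta'}-Du\cdot(\zeta-\zeta')-Q|\le2\ve J .
\end{equation}
Finally, put $S:=Q+Q'+\int Q_{\zeta,\zeta}\,\varsigma\,d\zeta$ and
\[
\Xi:=\Big(1+|DS|_F^2+|DQ|_F^2+|DT|_F^2+\sum_j|DW_j|_F^2+s_1^{-2}|W|_F^2\Big)^{1/2}.
\]
Since $\Xi\le CJ^2/s_0$, Lemma \ref{lem.bad} gives
\begin{equation}\label{negligible}
\int_{\mathcal N}(\La^2+\Xi^2)\,d\mu\le Ce^{-J}.
\end{equation}

\begin{lemma}[Three-point inequality]\label{lem.three}
On $\{Q\ge10\ve J\}$ we have $|W|\le J$ and $W\cdot\xi\ge5\ve J$.
At almost every good point of this set,
\[
\Xi^2\le Cb\,LS .
\]
\end{lemma}

\begin{proof}
Fix $\zeta,\zeta'$ and a point $x$ with $Q(x)\ge10\ve J$.
Let $(s,t)$ maximize $H=H_{\zeta,\zeta'}$, and put
\[
y:=x+s\zeta,\quad z:=x-t\zeta',\quad
p:=\frac{Dv(y)-Du(x)}{s},\quad p':=\frac{Dv(z)-Du(x)}{t}.
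\]
Let $V:=Dv(y)-Dv(z)=sp-tp'$, so that $|V|\le J$. The equations $H_s=H_t=0$ give
\[
Dv(y)\cdot\zeta-Dv(z)\cdot\zeta'=Q_{\zeta,\zeta'}+b\log(d/s_0)+b .
\]
By \eqref{scales} and \eqref{Qbounds}, $V\cdot\xi\ge Q-4\ve J-\log(9J)\ge5\ve J$.
Thus $w:=V/|V|$ satisfies $w\cdot\zeta\ge\ve$ and $w\cdot\zeta'\ge\ve$.
When $\zeta'=\zeta$, the vector $V$ is the $\zeta$-gradient of $Q_{\zeta,\zeta}(x)$
for almost every $\zeta$. So $W=\int V\varsigma\,d\zeta$, which proves the first assertion.

Suppose also that $x$ is good and that $Q_{\zeta,\zeta'}$ is twice differentiable at $x$.
Put $B:=D^2v(y)$, $G:=F^{ij}B_{ij}-1$ and $\beta:=b/d\ge1$. Then $B\ge-\beta I$, and at the maximizer
\[
sH_{ss}=\zeta\cdot B\zeta-\beta(2-s/d),\qquad sD_xH_s=B\zeta-p,\qquad L_xH\ge G/s .
\]
Hence $\zeta\cdot B\zeta\le2\beta$ and $H_{ss}\ge-6\beta/s$.
Varying $x$ and $s$ together, and using $\beta s\le b$, we get
\[
LQ_{\zeta,\zeta'}\ge\frac Gs+\frac{|B\zeta-p|_F^2}{6\beta s}
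\ge\frac{\beta G+|B\zeta-p|_F^2}{6b}.
\]
Lemma \ref{lem.gap} now gives $1+|p|_F^2\le Cb\,LQ_{\zeta,\zeta'}+C\beta^2|w|_F^2$.
Varying $t$ gives the same bound for $p'$. On the other hand,
\[
\beta|w|_F=\frac{b\,|sp-tp'|_F}{d\,|V|}\le\frac{|p|_F+|p'|_F}{5\ve J}.
\]
So the term $\beta^2|w|_F^2$ is absorbed for large $J$. Since $DQ_{\zeta,\zeta'}=p+p'$, we obtain
\[
1+|DQ_{\zeta,\zeta'}|_F^2+s_1^{-2}|V|_F^2\le Cb\,LQ_{\zeta,\zeta'} .
\]
Apply this to $Q$ and $Q'$, and integrate it over $\zeta=\zeta'$ against $\varsigma$.
The lemma follows from Fatou's lemma, the Cauchy--Schwarz inequality
and $\int|D\varsigma|^2/\varsigma\le C$.
\end{proof}

Next we show that $T$ is an upper barrier for $u_\xi$,
and that it is nearly attained on a set of polynomial size.

\begin{lemma}\label{lem.tip}
At every good point, $u_\xi\le T+C\log J$. Moreover, there is a set of good points in $B_{1/4}$,
of $\mu$-measure at least $J^{-12n}$, on which $Q\ge20\ve J$ and $u_\xi\ge T-C\log J$.
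\end{lemma}

\begin{proof}
Let $x$ be good, and put $m_\pm(s):=[v(x\pm s\xi)-v(x)]/s$. By the definition of good points,
\begin{equation}\label{slopes}
m_\pm(s')\ge m_\pm(s)-1\ \ (0<s\le s'\le2s_1),\qquad
m_+(s)\ge u_\xi(x)-2\ \ (s_0\le s\le2s_1).
\end{equation}
If $(s,t)$ attains $Q(x)$, then the first quotient in $H_{\xi,\xi}$ is at most $m_+(s)$.
Test $Q'(x)$ with $(s+s_0,t)$. By \eqref{scales} and \eqref{slopes},
$Q'\ge Q+\ve u_\xi-C\log J$. This is the first assertion.

For the second, consider on $B_{1/4}$ the function
\[
\vp:=Q+\ve g-64J|x|^2,\qquad g(x):=u_\xi(x)+\frac{u(x-s_1\xi)-u(x)}{s_1}.
\]
We have $|g|\le J$ and $Lg\ge0$, so $L\vp\ge-CJ$.
Also $\vp(0)\ge98\ve J$, while $\vp<0$ for $|x|\ge0.23$.
Lemma \ref{lem.abp}(i) gives a set $\mathcal C$ with $\mu(\mathcal C)\ge cJ^{-11n}$
on which $\vp\ge\max\vp-1$, and hence $Q\ge20\ve J$.
By Lemma \ref{lem.bad}, $\mu(\mathcal C\setminus\mathcal N)\ge J^{-12n}$.

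Let $x\in\mathcal C\setminus\mathcal N$, and let $(s,t)$ attain $Q'(x)$. Put $\bar s:=(1+\ve)s$ and
$m:=[v(x+\bar s\xi)-u(x)-s_0]/\bar s$. Then $m\le m_+(\bar s)$ and
\[
Q'(x)\le(1+\ve)m+m_-(t)-b\log(d/s_0).
\]
Since $v-s_0\le u$, some point $x'$ between $x$ and $x+\bar s\xi$ has $u_\xi(x')\ge m$.
Note that $|x'-x|\le2d$. By \eqref{scales} and \eqref{slopes},
\begin{gather*}
Q(x')\ge H_{\xi,\xi}(x',Jd,Jd)\ge H_{\xi,\xi}(x,Jd,Jd)-C\ge m+m_-(t)-b\log(d/s_0)-C\log J,\\
g(x')\ge g(x)+m-u_\xi(x)-C .
\end{gather*}
Therefore $1\ge\vp(x')-\vp(x)\ge\ve\big(T(x)-u_\xi(x)\big)-C\log J$.
\end{proof}

By \eqref{Qbounds}, $|T|\le2K$. Dividing the set in Lemma \ref{lem.tip} according to the values of
$T$, $W$ and $Du$, we find a subset of measure at least $J^{-C}$
on which each of them oscillates by at most $1$.
Let $T_0,W_0$ be the values of $T,W$ at one of its points. Put
\[
w:=W_0/|W_0|,\qquad N:=J^{1/4}.
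\]
Then $|W_0|\ge5\ve J$ and $w\cdot\xi\ge5\ve$. For $1/2\le\tau\le1$, define
\[
\Om_\tau:=\big\{|x|<\tau,\ \ Q>20\ve J-\tau N,\ \ T<T_0+\tau N,\ \
|W-W_0|<\tau N,\ \ u_\xi>T_0-\tau N\big\},
\]
and for $g\ge0$ write
\[
[g]_{R,\tau}:=\sup_{q\in\R^n}\int_{\Om_\tau\cap\{|Du-q|\le R\}}g\,d\mu .
\]
The subset just chosen lies in $\Om_{1/2}$.
Since $LS\ge0$ and $|S|\le CK$, we have $\int_{B_1}LS\,d\mu\le CK^k$.
Together with \eqref{energy}, \eqref{negligible} and Lemmas \ref{lem.volume} and \ref{lem.three},
this gives
\begin{equation}\label{start}
[1]_{1,1/2}\ge J^{-C_1},\qquad [\La^2+\Xi^2]_{1,1}\le J^{C_1},\qquad [1]_{R,1}\le CR^{k-1}
\end{equation}
for some $C_1=C_1(n,k)$.

\begin{lemma}[Energy and flux inequalities]\label{lem.two}
For $1\le R\le N$ and $1/2\le\tau<\tau+\delta\le1$,
\begin{align}
[\Xi^2]_{R,\tau}&\le Cb^2\Big[\frac1{\delta^2}+\frac{\La^2}{R^2}
+\frac{\La^2+\Xi^2}{\delta^2N^2}\Big]_{R,\tau+\delta}+Ce^{-J},\label{hardy}\\
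[\La^2]_{R,\tau}&\le\frac C\delta\Big[\La\Xi+\frac{\La^2}{N^2}\Big]_{R,\tau+\delta}
+\frac{CR}{\delta}e^{-J}.\label{flux}
\end{align}
\end{lemma}

\begin{proof}
Choose a Lipschitz cutoff $\eta=\eta_1(x)\,\eta_2(Q,T,W)\,\eta_3(u_\xi)$,
with factors in $[0,1]$, equal to $1$ on $\Om_\tau$ and to $0$ outside $\Om_{\tau+\delta}$.
We arrange that $|D\eta_1|\le C/\delta$, that $\eta_2,\eta_3$ have Lipschitz constant $C/(\delta N)$,
and that $\eta_3$ is nondecreasing.
Let $\chi:\R^n\to[0,1]$ equal $1$ on $B_R$ and $0$ outside $B_{2R}$, with $|D\chi|\le C/R$.
Fix $q\in\R^n$.

Put $\phi:=\eta\,\chi(Du-q)$. By \eqref{vectors},
\begin{equation}\label{Dphi}
|D\phi|_F\le C\Big(\frac1\delta+\frac\La R+\frac{\La+\Xi}{\delta N}\Big).
\end{equation}
Lemma \ref{lem.three}, \eqref{negligible} and \eqref{ibp} give
\[
\int\phi^2\Xi^2d\mu\le Cb\int\phi^2LS\,d\mu+Ce^{-J}\le Cb\int\phi\,|D\phi|_F\,\Xi\,d\mu+Ce^{-J}.
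\]
Now \eqref{hardy} follows from Young's inequality and \eqref{Dphi}.

For \eqref{flux}, let $\Pi$ be the orthogonal projection onto $w^\perp$.
Let $\psi$ equal $0$ on $(-\infty,-R]$ and $1$ on $[R,\infty)$, and be linear in between. Put
\[
\Phi:=\eta\;\chi\big(\Pi(Du-q)\big)\;\psi\big(w\cdot(Du-q)\big).
\]
Since $Lu_w=0$, we have $\int\langle Aw,D\Phi\rangle_F\,d\mu=0$, where $A=D^2u$.
The derivatives of $\psi$, $\eta_3$ and $\chi$ contribute to $D\Phi$ terms $Az$,
where $z$ is, respectively, a nonnegative multiple of $w$, a nonnegative multiple of $\xi$,
and orthogonal to $w$.
By \eqref{vectors}, each gives $\kappa\,w\cdot z\ge0$ up to an error $C\La^2|w|_F|z|$.
On $\Om_\tau\cap\{|Du-q|<R\}$, the term from $\psi$ has $\kappa\,w\cdot z\ge c\La^2/R$.
The terms from $\eta_1$ and $\eta_2$ are bounded by $C\La|w|_F/\delta$ and $C\La\Xi/(\delta N)$.
Since $\La\ge c$, we obtain
\begin{equation}\label{tube}
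\frac1R\int_{\Om_\tau\cap\{|Du-q|<R\}}\La^2d\mu
\le\frac C\delta\int_{\mathcal T}\Big(\La^2|w|_F+\frac{\La\Xi}{N}\Big)d\mu,
\end{equation}
where $\mathcal T:=\Om_{\tau+\delta}\cap\{|\Pi(Du-q)|\le2R\}$.

By \eqref{negligible}, the last integral over $\mathcal T\cap\mathcal N$ is at most $Ce^{-J}$.
At good points of $\mathcal T$ we have $|w|_F\le C(N+s_1\Xi)/J$ and $s_1\La\le C$. As $J=N^4$,
\[
\La^2|w|_F\le\frac CN\Big(\frac{\La^2}{N^2}+\La\Xi\Big).
\]
At these points Lemma \ref{lem.tip} also gives $|u_\xi-T_0|\le2N$.
Because $w\cdot\xi\ge5\ve$, their gradients lie in a cylinder of radius $2R$ and length $CN$.
This cylinder is covered by $CN/R$ balls of radius $R$. Hence \eqref{tube} implies \eqref{flux}.
\end{proof}

\begin{lemma}[Key lemma]\label{lem.key}
There are $b\in(0,1)$ and $J_0$, depending only on $n,k,\ve$,
such that no solution of \eqref{eq} in $B_4$ satisfies \eqref{wedge} with $J\ge J_0$.
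\end{lemma}

\begin{proof}
Suppose that such a solution exists. We improve \eqref{start} by iteration. Assume that
\begin{equation}\label{Z}
[1]_{1,\tau_-}\ge Z^{-1},\qquad [\La^2+\Xi^2]_{1,\tau_+}\le Z,
\end{equation}
where $1/2\le\tau_-\le5/8$, $7/8\le\tau_+\le1$ and $Z\le J^{C_1}$.
Let $\alpha:=\min\{\frac1{4C_1},\frac1{20n}\}$.
We claim that, if $Z\ge Z_0(n,k,\ve)$, then \eqref{Z} holds with $Z^{1/2}$ in place of $Z$
after $\tau_-$ and $\tau_+$ are moved inward by at most $CZ^{-\alpha/4}$.

Put $R:=Z^\alpha\le N$, $\delta:=R^{-1/4}$, and
\[
m(\tau):=[1]_{R,\tau},\qquad Y(\tau):=[\La^2]_{R,\tau}+R\,[\Xi^2]_{R,\tau}.
\]
We have $[\La\Xi]_{R,\tau}\le R^{-1/2}Y(\tau)$, and $e^{-J}\le m(\tau)$ by \eqref{start}.
So Lemma \ref{lem.two} gives
\[
Y(\tau)\le CR^{-1/4}Y(\tau+\delta)+CR^{3/2}m(\tau+\delta).
\]
Moreover, $Y(\tau_+)\le CR^{n+1}Z$ and $m(\tau_-)\ge Z^{-1}$.
Iterating a fixed number $p=p(n,k)$ of times, we get
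\begin{equation}\label{Ym}
Y(\tau)\le R^2m(\tau+p\delta)\quad\text{for }\tau_-\le\tau\le\tau_+-p\delta .
\end{equation}
In particular, $Y(\tau_+-p\delta)\le CR^{k+1}\le Z^{1/2}$. This is the new upper bound.

For the lower bound, let $\tau_j:=\tau_-+j(p+1)\delta$.
Since $Z^{-1}\le m(\tau_j)\le CR^{k-1}$, some $j\le C$ satisfies $m(\tau_{j+1})\le R\,m(\tau_j)$.
Take the cutoff $\phi$ of \eqref{Dphi} with $\tau=\tau_j$, choosing $q$ so that
$\int\phi^2d\mu\ge m(\tau_j)/2$. By $\Xi\ge1$ and \eqref{Ym},
\[
\int|D\phi|_F^2\,d\mu\le C\delta^{-2}Y(\tau_j+\delta)\le CR^4\int\phi^2d\mu .
\]
Lemma \ref{lem.abp}(ii) gives $\mu(\{\phi>0\})\ge cR^{-5n}$.
Hence $[1]_{1,\tau_j+\delta}\ge cR^{-6n}\ge Z^{-1/2}$, and the claim is proved.

Start from $Z=J^{C_1}$, $\tau_-=1/2$, $\tau_+=1$, and apply the claim until $Z<Z_0$.
The total displacement of $\tau_\pm$ is at most $CZ_0^{-\alpha/4}\le1/8$. Thus
\[
[1]_{1,5/8}\ge Z_0^{-1},\qquad [\La^2+\Xi^2]_{1,7/8}\le Z_0 .
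\]
Now \eqref{hardy} with $R=1$ and $\delta=1/4$ gives
\[
Z_0^{-1}\le[\Xi^2]_{1,5/8}\le Cb^2Z_0+Ce^{-J}.
\]
Neither $C$ nor $Z_0$ depends on $b$ or $J$.
Taking $b$ small and then $J$ large, we reach a contradiction.
\end{proof}

\section{Interior Hessian estimates}

We first turn Lemma \ref{lem.key} into a decay estimate for the oscillation of $Du$,
and then prove the two theorems.

\begin{lemma}[Oscillation decay]\label{lem.decay}
There are $C_*$ and $J_*$, depending only on $n,k$, with the following property.
Let $J\ge J_*$ and $0<\rho\le e^{-C_*J}$. Let $u$ solve \eqref{eq} in $B_5$, with $|Du|\le J^{10}$ and
$|Du(x)-Du(y)|\le J$ for $|x-y|\le\rho$. Then
\[
|Du(y)-Du(0)|\le J/2\quad\text{for }|y|\le e^{-C_*J}\rho .
\]
\end{lemma}

\begin{proof}
Let $\ve$ be fixed below, and let $b$ be given by Lemma \ref{lem.key}.
Put $C_*:=6/b^2$, $s_1:=\rho/8$, $s:=e^{-5J/b}s_1$, and
\[
U(z):=\frac{u(sz)-u(0)-s\,Du(0)\cdot z}{Js},\qquad |z|\le2.
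\]
This function is subharmonic and $1$-Lipschitz. We claim that
\begin{equation}\label{almostconcave}
U(z+h)+U(z-h)-2U(z)\le100\ve\quad\text{for }|z|,|h|\le1 .
\end{equation}
If this fails, then $|h|\ge50\ve$, and $u(sz+\cdot)$ satisfies \eqref{wedge}
with $s_0=s|h|$ and $\xi=h/|h|$. That contradicts Lemma \ref{lem.key}.

As $\ve\to0$, any uniform limit of subharmonic functions satisfying \eqref{almostconcave}
is concave and subharmonic in $B_1$, hence affine.
By the Arzel\`a--Ascoli theorem, $U$ is thus as close as we wish in $L^\infty(B_1)$
to an affine function $P$, once $\ve$ is small.
Applying \eqref{chen} to $U-P$, we can fix $\ve=\ve(n,k)$ so that $|DU-DP|\le1/4$ in $B_{1/2}$.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By scaling, let $R=1$. The second estimate follows from the first, applied in $B_{1/2}$,
and \eqref{chen}. So assume that $|Du|\le K$ in $B_1$, where $K\ge K_0(n,k)$.

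\textit{Step 1.} We derive a modulus of continuity for $Du$.
Put $d_i:=c_02^{-7i/8}$, $r_0:=1$ and $r_{i+1}:=r_i-5d_i$, with $c_0$ so small that all $r_i\ge3/4$.
Put $J_i:=2^{1-i}K/d_i=2c_0^{-1}2^{-i/8}K$, $\rho_0:=e^{-C_2K}$ and $\rho_{i+1}:=e^{-C_*J_i}\rho_i$.
Consider the statement
\begin{equation}\label{induction}
|Du(x)-Du(y)|\le2^{1-i}K\quad\text{for }x,y\in B_{r_i},\ |x-y|\le\rho_i .
\end{equation}
It is trivial for $i=0$. Suppose that it holds for some $i$ with $2^{i}\le2K^4$.
Then $J_i\ge K^{1/2}\ge J_*$ and $K/d_i\le J_i^{10}$.
Also $\rho_i/d_i\le e^{-C_*J_i}$ if $C_2$ is large.
So Lemma \ref{lem.decay} applies to $d_i^{-2}u(x+d_i\,\cdot)$ for each $x\in B_{r_{i+1}}$,
and it gives \eqref{induction} for $i+1$.

Since $\sum_iJ_i\le CK$, we conclude that $|Du(x)-Du(y)|\le K^{-3}$
for $x,y\in B_{3/4}$ with $|x-y|\le e^{-C_3K}$.
Here $K$ may be replaced by any larger number. Therefore
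\begin{equation}\label{modulus}
|Du(x)-Du(y)|\le C|\log s|^{-3}\quad\text{for }x,y\in B_{3/4},\ |x-y|\le s\le e^{-C_3K}.
\end{equation}

\textit{Step 2.} Suppose that $\la_1(D^2u(0))>e^{C_3K}$.
We select a point by a logarithmic weight; a similar device appears in \cite{CZZ26}.
Let $x_1$ maximize $(\frac12-|x|)\log\la_1$ over $\overline{B_{1/2}}$.
Put $M:=\la_1(D^2u(x_1))>e^{C_3K}$, and let $e$ be a corresponding unit eigenvector.
Since $(\frac12-|x_1|)\log M\ge1$, we have
\[
\la_1\le2M\quad\text{in }B_d(x_1)\subset B_{1/2},\qquad d:=\tfrac14(\log M)^{-2}.
\]
Let $g(x):=M\big(u(x+e/M)-u(x)\big)-u_e(x)$. Then $Lg\ge0$.
By \eqref{modulus}, with $\delta:=C(\log M)^{-3}$, we have $|g|\le\delta$ and $|g_e+u_{ee}|\le\delta M$.
Consider
\[
\vp:=\frac{u_{ee}}{M}+\frac{(g+\delta)^2}{8\delta^2}-\frac{2|x-x_1|^2}{d^2}.
\]
It is at least $1$ at $x_1$ and at most $1/2$ on $\partial B_d(x_1)$.
At its interior maximum, $u_{ee}\ge M/2$, so $|Dg|\ge M/4$.
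Since $F_i\ge cM^{-2}$ by \eqref{alg2}, at this point
\[
0\ge L\vp\ge\frac{|Dg|_F^2}{4\delta^2}-\frac C{d^2}\ge c(\log M)^6-C(\log M)^4 .
\]
This is impossible for large $K_0$. Hence $|D^2u(0)|\le C\la_1(D^2u(0))\le Ce^{C_3K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
We embed a solution of the planar Monge--Amp\`ere equation,
for which exponential growth is known; see \cite{WY09b}. For $0<a<1/2$, let
\[
U(x_1,x_2):=x_1\operatorname{arcsinh}\frac{x_1}{a\cos x_2}-\sqrt{x_1^2+a^2\cos^2x_2}.
\]
This is the partial Legendre transform of the harmonic function $a\cosh p\cos x_2$.
So $U$ is smooth and convex in the unit disc, with $\det D^2U=1$.
Also $U_{11}(0)=1/a$ and $\|U\|_{C^1}\le C\log(1/a)$.

Choose $t>0$ so that $\s_k(t,\dots,t)=\s_\ell(t,\dots,t)=:\s$. By symmetry and homogeneity,
\[
(\s_k-\s_\ell)(t+\nu_1,t+\nu_2,t,\dots,t)=\beta(\nu_1+\nu_2)+\alpha\nu_1\nu_2,
\]
where $\beta=\frac{(k-\ell)\s}{nt}>0$ and $\alpha=\frac{(k(k-1)-\ell(\ell-1))\s}{n(n-1)t^2}>0$.
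With $\theta:=\beta/\alpha$, this vanishes when $(\nu_1+\theta)(\nu_2+\theta)=\theta^2$. Hence
\[
u(x):=\frac t2|x|^2+\theta\Big(U(x_1,x_2)-\frac{x_1^2+x_2^2}{2}\Big)
\]
satisfies $\s_k(D^2u)=\s_\ell(D^2u)$.
Its eigenvalues lie on a connected curve through $(t,\dots,t)$ on which $\s_k=\s_\ell$.
This curve stays in $\Ga_k$, because $\s_k/\s_\ell$ tends to zero at $\partial\Ga_k$.
Thus $u$ is a $k$-convex solution of \eqref{eq} in $B_1$, with
$\|u\|_{C^1(B_1)}\le C\log(1/a)$ and $u_{11}(0)=t-\theta+\theta/a$.
Taking $a=e^{-K/C}$ finishes the proof.
\end{proof}

\end{document}
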